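\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\dn}{^{\downarrow}}

\begin{document}

\title{A cascade theorem for the deletion shadow over every alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Danh and Daykin asked how few subsequences of length $n-1$ a family of $m$ strings of length $n$ can have, and answered the question for binary strings. For an alphabet of size $q\ge3$, Leck showed that no ordering of the strings gives the answer. Above $m=2^n$, the known optimal families are the $(q-2)n$ families conjectured by Bollob\'as and Leader and proved optimal by Randall Shaw. We prove a bound of Kruskal--Katona type for every alphabet, every size and every number of deletions, in which complete homogeneous symmetric polynomials take the place of binomial coefficients. We construct families that attain it at $\binom{n+q}{q}-n$ sizes, and so solve the problem exactly at all of these sizes. The proof reduces the problem to an inequality between generating functions.
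\end{abstract}

\section{Introduction}

Let $\Sigma_q=\{0,\dots,q-1\}$, and let $A\subseteq\Sigma_q^n$ be a family of strings. For $0\le t\le n$, let $D_t(A)$ be the set of strings obtained from members of $A$ by $t$ deletions. The set $D_1(A)$ is the \emph{deletion shadow} of $A$. This paper concerns the following question of Danh and Daykin \cite{DD}: given $|A|=m$, how small can the deletion shadow be? It is the analogue for subsequences of the question that the Kruskal--Katona theorem answers for subsets.

For $q=2$, Danh and Daykin \cite{DD} prove that initial segments of the simplicial order are optimal; see also Ahlswede and Cai \cite{AC}. An optimal order was conjectured for larger alphabets as well. Leck \cite{Leck} disproves this conjecture, and shows that for $q\ge3$ no order has all of its initial segments optimal.

It is thus natural to look for optimal families of particular sizes. Bollob\'as and Leader (see \cite{Raty}) observe that the Loomis--Whitney inequality gives
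$$
|D_1(A)|\ge |A|^{(n-1)/n},
$$
so the cubes $\Sigma_k^n$ are optimal. They conjectured that the strings of $\Sigma_{k+1}^n$ with fewer than $r$ occurrences of the symbol $k$ are optimal too. R\"aty \cite{Raty} solves a variant in which only zeros may be deleted. Randall Shaw \cite{Shaw} proves the conjecture itself by working with fractional families. That is, if $|A|\ge\sum_{i<r}\binom ni k^{n-i}$ then
$$
|D_1(A)|\ge\sum_{i<r}\binom{n-1}i k^{n-1-i}.
$$
To our knowledge, these are the only optimal families of size above $2^n$ that are known for general $n$. There are $(q-2)n$ of them.

\subsection{Our results and proof techniques}

Let $h_e(a_1,\dots,a_p)$ be the sum of all monomials of degree $e$ in $a_1,\dots,a_p$, with $h_0=1$ and $h_e=0$ for $e<0$. For integers $\lambda_1\ge\dots\ge\lambda_r\ge0$ and a real number $0\le\theta<1$, put
\begin{equation}\label{eq:c}
\begin{split}
c_n(\lambda,\theta)={}&\sum_{p=1}^r h_{n-p+1}(\lambda_1,\dots,\lambda_p)\\
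&+\theta\, h_{n-r}(\lambda_1,\dots,\lambda_r).
\end{split}
\end{equation}
For $n\ge 1$, every positive integer can be written greedily as $c_n(\lambda,\theta)$ with $\lambda_1\ge1$ and $r\le n$ (Lemma~\ref{l:expand}).

\begin{theorem}\label{t:main}
Let $A\subseteq\Sigma_q^n$ have size $c_n(\lambda,\theta)$, where $n\ge1$ and $\lambda_1\ge1$. Then for all $0\le t\le n$,
$$
|D_t(A)|\ge c_{n-t}(\lambda,\theta).
$$
If $\theta=0$, there is a family of this size in $\Sigma_q^n$ for which equality holds for all $t$ simultaneously.
\end{theorem}

The optimal family is described by scanning a string from the left. We pass over symbols smaller than $\lambda_1$ until we meet the symbol $\lambda_1$, then over symbols smaller than $\lambda_2$ until we meet $\lambda_2$, and so on. The string is kept if we never meet a symbol larger than the one we are waiting for, and it ends before the $r$-th wait is over.

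The families of Bollob\'as and Leader are the case $\lambda_1=\dots=\lambda_r$. Allowing all $\lambda$, we obtain the exact minimum at $\binom{n+q}q-n$ sizes, of which $\binom{n+q}q-\binom{n+2}2$ exceed $2^n$. For $q=4$ and $n=20$, this is $10395$ sizes in place of $40$. Table~\ref{tab} shows some of the new values between two consecutive Bollob\'as--Leader sizes. We do not determine the minimum at every size: for $\theta>0$ the bound is valid but need not be attained.

\begin{table}[t]
\caption{Minimum shadows for $n=5$ and any $q\ge3$. The last column interpolates linearly between the first and last rows.}
\label{tab}
\centering
\begin{tabular}{lccc}
$\lambda$ & $|A|$ & $\min|D_1(A)|$ & linear\\ \hline
$(2)$ & 32 & 16 & 16\\
$(2,0)$ & 48 & 24 & 22.4\\
$(2,1)$ & 63 & 31 & 28.4\\
$(2,1,0)$ & 78 & 38 & 34.4\\
$(2,1,1)$ & 89 & 42 & 38.8\\
$(2,1,1,0)$ & 100 & 46 & 43.2\\
$(2,2)$ & 112 & 48 & 48
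\end{tabular}
\end{table}

To prove Theorem~\ref{t:main}, we partition $A$ by the first symbol and replace each part by an idealized family of the same size, which may be fractional. This leaves a numerical inequality. These first steps have precedents. The partition is the one used to count the subsequences of a single string by Hirschberg and Regnier \cite{HR} and by Liron and Langberg \cite{LL}. Eckhoff and Wegner \cite{EW} reduce the Kruskal--Katona theorem to a numerical inequality in a similar way, and fractional families are used for the present problem in \cite{Shaw}.

The difficulty lies in the inequality, since our bound is neither convex nor concave in $|A|$. We encode the numbers $c_n(\lambda,\theta)$ for all $n$ in one power series, and show that a certain difference of such series never has a negative coefficient followed by a positive one. To do so we remove the entries of $\lambda$ one at a time. Before each removal, a monotone \emph{merging} operation collects the small parts, so that at most one of them needs special treatment.

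\subsection{Structure}
Section~\ref{sec:tools} contains the partition and a test for the signs of coefficients. Section~\ref{sec:cascades} constructs the extremal families and studies their generating functions. In Section~\ref{sec:forests} we present the merging operation and prove the main inequality. We deduce Theorem~\ref{t:main} and some consequences in Section~\ref{sec:bound}.

\section{Tools for analyzing shadows}\label{sec:tools}

For a real power series $P$ in $z$, let $P[d]$ be the coefficient of $z^d$. Inequalities between series are coefficientwise, and $P<Q$ means $P\le Q$ and $P\ne Q$. For an integer $a\ge0$ let
$$
K_a=\frac1{1-az},\quad P\dn=\frac{P-P[0]}z,\quad W_a(P)=aP-P\dn .
$$
Thus $K_0=1$ and $(1-az)P=P[0]-zW_a(P)$. It follows that
\begin{align}
P&=K_a\bigl(P[0]-zW_a(P)\bigr),\label{eq:P}\\
K_a-P&=K_a\bigl(1-P[0]+zW_a(P)\bigr),\label{eq:KP}\\
K_a&=K_j+(a-j)zK_jK_a.\label{eq:KK}
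\end{align}
We write $P\le_jQ$ if $Q-P=K_jG$ for some $G\ge0$. These relations are transitive and can be added, and $\le_0$ is the same as $\le$. By (\ref{eq:KK}), $P\le_aQ$ implies $P\le_jQ$ for all $0\le j\le a$.

\subsection{Partitioning by the first symbol}

For a symbol $\sigma$, let $A_\sigma=\{v:\sigma v\in A\}$.

\begin{lemma}\label{l:partition}
If $A\subseteq\Sigma_q^n$ and $n\ge2$, then
$$
|D_1(A)|\ge\max_\sigma|A_\sigma|,\qquad |D_1(A)|\ge\sum_\sigma|D_1(A_\sigma)|.
$$
\end{lemma}
\begin{IEEEproof}
Deleting the first symbol shows that $A_\sigma\subseteq D_1(A)$. Deleting a later symbol shows that $D_1(A)$ contains the disjoint sets $\sigma D_1(A_\sigma)$.
\end{IEEEproof}

\subsection{Comparing growth rates}

A series $H$ has a \emph{rise} at $d$ if $H[d]<0<H[d+1]$.

A \emph{kernel} is a product $B=z^eK_{a_1}\cdots K_{a_s}$ with $e,s\ge0$. We call $e$ its \emph{order}. A \emph{factor} of $B$ is a kernel obtained by omitting some (possibly none) of the terms $z$ and $K_{a_i}$. We use the classical fact that convolution preserves the class of nonnegative log-concave sequences without internal zeros \cite{Hoggar}. Consequently, if a kernel is not a power of $z$, then its coefficients are positive from its order on, and their successive ratios do not increase.

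\begin{definition}
Let $B$ be a kernel. A series is \emph{$B$-slow} if it is a finite sum of nonnegative series, each of the form $C(c-zG)$, where $C$ is a factor of $B$, $c$ is a real number, and $G\ge0$.
\end{definition}

A series that is slow for a factor of $B$ is also $B$-slow.

\begin{lemma}\label{l:sign}
If $P$ is $B$-slow and $G\ge0$, then $P-BG$ has no rise.
\end{lemma}
\begin{IEEEproof}
Suppose that $(P-BG)[d]<0$. Since $P\ge0$, $d$ is at least the order of $B$. For a factor $C$ of $B$, put $\rho(C)=0$ if $C$ is a power of $z$, and $\rho(C)=C[d+1]/C[d]$ otherwise. In both cases $C[l+1]\ge\rho(C)C[l]$ for all $l\le d$, with equality at $l=d$. Hence
\begin{equation}\label{eq:fast}
(CG')[d+1]\ge\rho(C)\,(CG')[d]\quad\text{for all }G'\ge0.
\end{equation}
In particular $\rho(C)\le\rho(B)$. By (\ref{eq:fast}), each summand $Q=C(c-zG')\ge0$ of $P$ satisfies $Q[d+1]\le\rho(C)Q[d]\le\rho(B)Q[d]$. Applying (\ref{eq:fast}) to $BG$ as well, we get
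$$
(P-BG)[d+1]\le\rho(B)\,(P-BG)[d]\le0.
$$
\end{IEEEproof}

\section{Cascades}\label{sec:cascades}

\subsection{The families}

For $\lambda=(\lambda_1,\dots,\lambda_r)$ let $\lambda^-=(\lambda_2,\dots,\lambda_r)$. Define sets of strings by $L(\lambda)=\emptyset$ for $r=0$, and otherwise by the concatenation formula
$$
L(\lambda)=\Sigma_k^*\ \cup\ \Sigma_k^*\,k\,L(\lambda^-),\qquad k=\lambda_1.
$$
Here $\Sigma_0^*$ consists of the empty string. Let $L_n(\lambda)$ be the set of strings of length $n$ in $L(\lambda)$. For instance, $L_n(k,0)=\Sigma_k^{n-1}\Sigma_{k+1}$ for $n\ge1$.

Put $T_j(Y)=K_j(1+zY)$. Expanding gives
\begin{equation}\label{eq:gf}
T_{\lambda_1}\cdots T_{\lambda_r}(\theta)=\sum_{n\ge0}c_n(\lambda,\theta)z^n.
\end{equation}

\begin{lemma}\label{l:family}
Let $\lambda$ be nonincreasing, with $\lambda_1\ge1$. Then $|L_n(\lambda)|=c_n(\lambda,0)$ and $D_t(L_n(\lambda))=L_{n-t}(\lambda)$.
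\end{lemma}
\begin{IEEEproof}
The displayed symbol $k$ is the first $k$ in the string. So the generating function of $L(\lambda)$ is $T_k$ applied to that of $L(\lambda^-)$, and (\ref{eq:gf}) gives the size.

We show by induction on $r$, allowing $\lambda_1=0$, that $L(\lambda)$ contains $L(\lambda^-)$ and is closed under deletion. If $r=1$ or $\lambda_2<k$, then $L(\lambda^-)\subseteq\Sigma_k^*$. If $\lambda_2=k$, the containment follows from the one for $\lambda^-$. A deletion before or after the displayed $k$ keeps a string in $L(\lambda)$, by induction. Deleting that $k$ gives a string in $\Sigma_k^*L(\lambda^-)\subseteq\Sigma_k^*L(\lambda)=L(\lambda)$.

Finally, when $\lambda_1\ge1$, prepending zeros keeps a string in $L(\lambda)$. Hence all of $L_{n-t}(\lambda)$ is obtained.
\end{IEEEproof}

\begin{lemma}\label{l:expand}
For all integers $m,n\ge1$ we can write $m=c_n(\lambda,\theta)$ with $\lambda_1\ge1$ and $r\le n$.
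\end{lemma}
\begin{IEEEproof}
Take $\lambda_1=\lfloor m^{1/n}\rfloor$. Having chosen $\lambda=(\lambda_1,\dots,\lambda_r)$, let $u=m-c_n(\lambda,0)$. If $u<h_{n-r}(\lambda)$, stop and put $\theta=u/h_{n-r}(\lambda)$. Otherwise let $\lambda_{r+1}$ be the largest integer with $h_{n-r}(\lambda,\lambda_{r+1})\le u$.

By (\ref{eq:KK}), increasing $\lambda_r$ by one would add $h_{n-r}(\lambda,\lambda_r+1)$ to $c_n(\lambda,0)$. The maximality of $\lambda_r$ therefore gives $u<h_{n-r}(\lambda,\lambda_r+1)$. Thus $\lambda_{r+1}\le\lambda_r$, and $u=0$ if we reach $r=n$.
\end{IEEEproof}

\subsection{The series}

\begin{definition}
A constant $0\le\theta<1$ is a \emph{cascade} of rank $-1$. If $j\ge0$ and $Y$ is a cascade of rank at most $j$, then $T_j(Y)$ is a cascade of \emph{rank} $j$ with \emph{tail} $Y$. The \emph{depth} of a cascade is the number of operators $T_j$ used to build it.
\end{definition}

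The cascades are exactly the series (\ref{eq:gf}), with $r=0$ allowed. In particular, $K_j=T_j(0)$ is a cascade.

\begin{lemma}\label{l:cascade}
\mbox{}
\begin{itemize}
\item[(i)] A cascade $X$ of rank $j\ge0$ satisfies $K_j\le X<K_{j+1}$. Cascades are totally ordered by $\le$, and those of rank $j$ are ordered as their tails are.
\item[(ii)] If $X<K_a$ is a cascade, then $W_a(X)\ge0$. Hence $\Pi X$ is $\Pi K_a$-slow for every kernel $\Pi$. A nonconstant cascade is at least its tail.
\item[(iii)] If $U\le X$ are cascades and $X\ge K_j$, then $U\le_jX$.
\item[(iv)] Fix a kernel $\Pi$ and an index $d$. As $X$ ranges over the cascades $X\le K_a$, the number $(\Pi X)[d]$ takes every real value from $0$ to $(\Pi K_a)[d]$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
(i) The map $T_j$ is strictly increasing, $T_j(0)=K_j$, and $T_j(K_{j+1})=K_{j+1}$ by (\ref{eq:KK}). The claims follow by induction on depth.

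(ii) We use induction on depth. For a constant, $W_a(\theta)=a\theta$. For $X=T_j(Y)$ we have $Y<K_{j+1}$, so
$$
X-Y=K_j\bigl(1-Y[0]+zW_{j+1}(Y)\bigr)\ge0.
$$
Also,
\begin{equation}\label{eq:down}
X\dn=jX+Y=K_j(j+Y).
\end{equation}
As $j<a$, we get $W_a(X)=(a-j)X-Y\ge0$. Slowness follows from (\ref{eq:P}).

(iii) We may assume that $X$ has rank exactly $j$. If $U$ also has rank $j$, then $X-U$ is $zK_j$ times the difference of the tails. Otherwise $U\le_jK_j\le_jX$, by (\ref{eq:KP}) and (ii).

(iv) It suffices to show that, for every $a$, the vectors $(X[0],\dots,X[d])$ form a connected set. For $d=0$ this set is $[0,1]$. In general, the cascades $X\le K_a$ consist of the constants in $[0,1]$ and, for each $j<a$, the series $T_j(Y)$ with $Y\le K_{j+1}$ a cascade. The vectors of the $j$-th piece form a connected set by induction on $d$. That piece contains both $K_j$ and $K_{j+1}$, so consecutive pieces meet.
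\end{IEEEproof}

\section{Forests of cascades}\label{sec:forests}

A \emph{forest} $F$ is a finite multiset of cascades, and $|F|$ is the number of its members. In algebraic expressions, $F$ stands for the sum of its members.

Suppose that all members of $F$ have rank at least $j\ge0$. The forest $\tau_j(F)$ is obtained by replacing each member, of rank $i$ say, by $i-j$ copies of itself and one copy of its tail. For $X=T_i(Y)$ we have $(1-jz)X=1+z((i-j)X+Y)$, and therefore
\begin{equation}\label{eq:tau}
F=|F|K_j+zK_j\tau_j(F).
\end{equation}
As a multiset, $\tau_j(F)$ can only grow when $F$ grows or $j$ decreases.

\subsection{The merging operation}

The next lemma allows us to replace any number of cascades below $K_a$ by copies of $K_a$ and a single remainder.

\begin{lemma}[Merging]\label{l:merge}
Let $\Pi$ be a kernel, $S$ a forest of cascades smaller than $K_a$, $R<K_a$ a cascade, and $N\ge0$ an integer. Then $\Pi(S-NK_a-R)$ has no rise.
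\end{lemma}
\begin{IEEEproof}
Fix $d$. We prove that $H=P+\Pi(S-NK_a-R)$ has no rise at $d$ for every $\Pi$-slow $P$, by downward induction on the order of $\Pi$. If the order exceeds $d$, then $H[d]=P[d]\ge0$.

Let $i$ and $R'$ be the rank and tail of $R$; if $R$ is constant, take $i=0$ and $R'=0$. In both cases $R=K_i(R[0]+zR')$. Split $S$ into the forest $S^+$ of members that are at least $K_i$ and the forest $S^-$ of the others. Then $\Pi S^-$ is $\Pi K_i$-slow.

If $|S^+|\le N$, then $S^+\le_iNK_a+R$ by Lemma~\ref{l:cascade}(iii). Lemma~\ref{l:sign} applies with $B=\Pi K_i$.

If $|S^+|\ge N+1$, then by (\ref{eq:KK}) and (\ref{eq:tau}),
\begin{align*}
H={}&P+\Pi S^-+\bigl(|S^+|-N-R[0]\bigr)\Pi K_i\\
&+zK_i\Pi\bigl(\tau_i(S^+)-(a-i)NK_a-R'\bigr).
\end{align*}
The first line is $\Pi K_i$-slow, so the induction hypothesis applies with the kernel $zK_i\Pi$.
\end{IEEEproof}

\subsection{The main inequality}

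\begin{theorem}\label{t:forest}
Let $M\ge K_1$ be a cascade, and let $F$ be a forest each of whose members is at most $M$. Then $F-M\dn$ has no rise.
\end{theorem}

The plan is to pass from $M$ and the members of $F$ to their tails. A member of lower rank than $M$ cannot be treated in this way. If it is at least the tail of $M$, we rewrite it using (\ref{eq:P}) and carry the negative term along. The next definition describes the terms so carried.

\begin{definition}
Let $\Pi$ be a kernel and $X$ a cascade. A \emph{debt} for $(\Pi,X)$ is a pair $(a,G)$, where $K_a$ is a factor of $\Pi$ and $G$ is a nonempty forest of cascades smaller than $K_a$. If $X$ has rank $j\ge0$, we also require one of the following.
\begin{itemize}
\item[(A)] $G=\{U\}$, where $U\ge X$ and $U$ has rank $j$.
\item[(B)] All members of $G$ have rank at least $j$, and $G\subseteq\tau_j(G)$ as multisets.
\end{itemize}
\end{definition}

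Note that a single cascade $U\ge X$ always satisfies (A) or (B). Theorem~\ref{t:forest} is the case $\Pi=1$, $P=0$, $s=0$ of the following lemma.

\begin{lemma}\label{l:debts}
Let $\Pi$ be a kernel and $X$ a cascade, such that $X\ge K_1$ or $\Pi$ is not a power of $z$. Let $P$ be $\Pi$-slow, let $F$ be a forest of cascades that are at most $X$, and let $(a_1,G_1),\dots,(a_s,G_s)$ be debts for $(\Pi,X)$. Put
$$
E=F-X\dn-\sum_{u=1}^sW_{a_u}(G_u).
$$
Then $H=P+\Pi E$ has no rise.
\end{lemma}
\begin{IEEEproof}
We use induction on the depth of $X$. If $X$ is constant, then $X\dn=0$, the series $\Pi F$ is $\Pi$-slow, and $W_{a_u}(G_u)\ge0$. So Lemma~\ref{l:sign} applies.

Now let $X=T_j(Y)$, and suppose that $H$ has a rise at $d$. Let $i$ be the rank of $Y$, or $i=0$ if $Y$ is constant. Thus $0\le i\le j$.

\smallskip\noindent\emph{Step 1: Merging the small members.}
Let $S$ consist of the members of $F$ smaller than $K_j$. Since $H[d]<0\le P[d]$, the index $d$ is at least the order of $\Pi$. As $\Pi K_j$ is not a power of $z$, we have $(\Pi K_j)[d]>0$. By Lemma~\ref{l:cascade}(iv), there are an integer $N_0\ge0$ and a cascade $R<K_j$ with
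$$
0<\bigl(\Pi(N_0K_j+R-S)\bigr)[d]<-H[d].
$$
By Lemma~\ref{l:merge}, the next coefficient of this series is nonnegative. So the rise survives if we replace $S$ by $R$ and $N_0$ copies of $K_j$.

We may therefore assume that $F$ consists of one cascade $R<K_j$, possibly $0$, and $N$ cascades of rank $j$. The tails of the latter form a forest $F'$ whose members are at most $Y$, and
\begin{equation}\label{eq:F}
F=NK_j+zK_jF'+R.
\end{equation}
Put $\varepsilon=1$ if $R\ge Y$ and $R\ge1$, and put $\varepsilon=0$ otherwise.

\smallskip\noindent\emph{Step 2: Expanding the debts.}
Consider a debt $(a,G)$, and note that $a\ge j+1$. Split $\tau_j(G)$ into the forest $G'$ of members that are at least $K_i$ and the forest $Z$ of the others. Put
$$
\ell=(a-j)|G|-|G'|.
$$
Each member of $G$ contributes at most $a-j$ members to $\tau_j(G)$, so $\ell$ is a nonnegative integer. Multiply (\ref{eq:tau}), applied to $G$, by $1-az$, and use $(1-az)K_j=1-(a-j)zK_j$. This gives
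\begin{equation}\label{eq:debt}
W_a(G)=K_j\bigl(\ell+zW_a(G')-(1-az)Z\bigr).
\end{equation}
We claim that also
\begin{equation}\label{eq:pay}
\ell X-Z\le_jW_a(G).
\end{equation}

In case (A), let $V$ be the tail of $U$, so that $W_a(G)=(a-j)U-V$. If $V<K_i$, this equals $\ell U-Z$. Otherwise $Z$ is empty and it equals $\ell U+(U-V)$. By Lemma~\ref{l:cascade} we have $X\le_jU$ and $V\le_jU$, which proves (\ref{eq:pay}).

In case (B), the members of $G$ are at least $K_i$, so $G\subseteq G'$. Multiplying (\ref{eq:debt}) by $1-jz$ and subtracting $zW_a(G)$, we get
$$
\bigl(1-(j+1)z\bigr)W_a(G)=\ell+zW_a(G'\setminus G)-(1-az)Z.
$$
Hence $W_a(G)+Z$ equals
$$
\ell K_{j+1}+zK_{j+1}\bigl(W_a(G'\setminus G)+(a-j-1)Z\bigr).
$$
Since $X\le_jK_{j+1}$, we again obtain (\ref{eq:pay}).

Write $G'_u$, $Z_u$ and $\ell_u$ for these objects for the $u$-th debt. The remaining two steps depend on the sign of the integer
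$$
e=N+\varepsilon-j-1-\sum_u\ell_u.
$$

\smallskip\noindent\emph{Step 3: The case $e\le-1$.}
Each of the $N$ members of rank $j$ is $\le_jX$. So (\ref{eq:down}) and (\ref{eq:pay}) give
\begin{align*}
E&\le_i(e+1-\varepsilon)X+R-Y+\sum_uZ_u\\
&\le_i(R-Y-\varepsilon X)+\sum_uZ_u.
\end{align*}
Every cascade $U\le Y$, including $0$, satisfies $U\le_iY$. This is Lemma~\ref{l:cascade}(iii) for nonconstant $Y$, and is trivial otherwise.

If $\varepsilon=1$, then $R-Y-X\le_i0$ because $R\le_iX$. If $\varepsilon=0$, then either $R<Y$, so that $R-Y\le_i0$, or $R<1\le K_i$ and $R-Y\le_iR$. In all cases $E\le_iS'$ for some forest $S'$ of cascades smaller than $K_i$. As $P+\Pi S'$ is $\Pi K_i$-slow, Lemma~\ref{l:sign} shows that $H$ has no rise, a contradiction.

\smallskip\noindent\emph{Step 4: The case $e\ge0$.}
By (\ref{eq:down}), $X\dn=K_j(j+Y[0]+zY\dn)$. If $\varepsilon=1$, then $R=K_j(1-zW_j(R))$. Together with (\ref{eq:F}) and (\ref{eq:debt}), these identities give $H=P'+\Pi'E'$, where $\Pi'=zK_j\Pi$ and
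\begin{align*}
E'={}&F'-Y\dn-\sum_uW_{a_u}(G'_u)-\varepsilon W_j(R),\\
P'={}&P+(e+1-Y[0])\Pi K_j+(1-\varepsilon)\Pi R\\
&+\sum_u\Pi K_j(1-a_uz)Z_u.
\end{align*}
We check the hypotheses of the lemma for $(\Pi',Y)$. The kernel $\Pi'$ is not a power of $z$.

The first three terms of $P'$ are $\Pi K_j$-slow. Each term of the final sum is nonnegative, because $K_{a_u}$ is a factor of $\Pi$. It also equals $\Pi K_j(Z_u[0]-zW_{a_u}(Z_u))$, where $W_{a_u}(Z_u)\ge0$. Hence $P'$ is $\Pi'$-slow.

If $\varepsilon=1$, then $Y\le R<K_j$, so $(j,\{R\})$ is a debt for $(\Pi',Y)$. It remains to see that so is each $(a,G')$ with $G'$ nonempty. This is immediate if $Y$ is constant, so let $Y$ have rank $i$. In case (A), the tail of $U$ is at least $Y$, and $G'$ consists of this single cascade. In case (B) we have $G\subseteq G'$, and so
$$
G'\subseteq\tau_j(G)\subseteq\tau_i(G)\subseteq\tau_i(G').
$$

Since $Y$ has smaller depth than $X$, the induction hypothesis shows that $H$ has no rise. This contradiction completes the proof.
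\end{IEEEproof}

\section{Our lower bound}\label{sec:bound}

\subsection{From series to families}

\begin{theorem}\label{t:step}
Let $M\ge K_1$ be a cascade, $n\ge1$, and $A\subseteq\Sigma_q^n$. If $|A|\ge M[n]$, then $|D_1(A)|\ge M[n-1]$.
\end{theorem}
\begin{IEEEproof}
Let $s=|D_1(A)|$. As $A$ is nonempty, $s\ge1=M[0]$, which settles $n=1$. We continue by induction on $n$.

Suppose that $s<M[n-1]$. By Lemma~\ref{l:cascade}(iv), there is a cascade $X$ with $s<X[n-1]<M[n-1]$. Since cascades are totally ordered, $K_1<X<M$. Lemma~\ref{l:cascade}(iii) gives $X\le_1M$, so the coefficients of $M-X$ do not decrease. Thus $X[n]<M[n]\le|A|$.

For each nonempty $A_\sigma$, choose a cascade $X_\sigma\ge K_1$ with $X_\sigma[n-1]=|A_\sigma|$, and let $F$ be the forest of these cascades. By Lemma~\ref{l:partition}, $|A_\sigma|\le s<X[n-1]$, and hence $X_\sigma<X$. The induction hypothesis and Lemma~\ref{l:partition} give
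$$
F[n-2]\le\sum_\sigma|D_1(A_\sigma)|\le s<X[n-1].
$$
On the other hand, $F[n-1]=|A|>X[n]$. So $F-X\dn$ has a rise at $n-2$, contrary to Theorem~\ref{t:forest}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{t:main}]
For the bound, apply Theorem~\ref{t:step} $t$ times to the cascade (\ref{eq:gf}). For $\theta=0$, Lemma~\ref{l:family} shows that $L_n(\lambda)$ attains it. This family lies in $\Sigma_q^n$ if $\lambda_1<q$. If $\lambda_1\ge q$, it contains $\Sigma_q^n$ and has size $|A|\le q^n$, so it equals $\Sigma_q^n$.
\end{IEEEproof}

\subsection{Comparison with known optima}

\begin{corollary}\label{c:count}
For $q\ge2$ and $n\ge1$, the families $L_n(\lambda)$ with $1\le\lambda_1<q$ and $r\le n$, together with $\Sigma_q^n$, have $\binom{n+q}q-n$ distinct sizes. Each minimizes $|D_t(A)|$ for every $t$ among the families of its size, even over larger alphabets.
\end{corollary}
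\begin{IEEEproof}
The bound of Theorem~\ref{t:main} does not depend on $q$. There are $\binom{n+q}q$ nonincreasing sequences over $\Sigma_q$ of length at most $n$, and $n+1$ of them have no positive entry. The sequence $(q)$ accounts for $\Sigma_q^n$. If $\mu$ is lexicographically larger than $\lambda$, then it is at least $(\lambda,0)$. Lemma~\ref{l:cascade}(i) then gives $|L_n(\mu)|\ge|L_n(\lambda)|+h_{n-r}(\lambda)>|L_n(\lambda)|$.
\end{IEEEproof}

The Loomis--Whitney bound shows that a family more than $k$ times as large as its shadow has more than $k^n$ members. We can now give the exact threshold.

\begin{corollary}
Let $1\le k<q$ and $n\ge1$. The smallest size of a family $A\subseteq\Sigma_q^n$ with $|A|>k|D_1(A)|$ is $1+k+\dots+k^n$.
\end{corollary}
\begin{IEEEproof}
The family $L_n(k,1)$ has this size, and its shadow has size $1+k+\dots+k^{n-1}$. Every smaller positive size is $M[n]$ for some cascade $M$ with $K_1\le M\le T_k(1+z+\dots+z^{n-2})$. If $M<K_k$, then $M[n]\le kM[n-1]$ by Lemma~\ref{l:cascade}(ii). Otherwise $M=T_k(Y)$ with $Y[n-1]=0$, and $M[n]=kM[n-1]$ by (\ref{eq:down}). Now apply Theorem~\ref{t:step}.
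\end{IEEEproof}

\subsection{Insertions}

For $C\subseteq\Sigma_q^n$, let $I_t(C)\subseteq\Sigma_q^{n+t}$ be the set of strings obtained from members of $C$ by $t$ insertions.

\begin{corollary}
Let $1\le\lambda_1<q$ and $r\le n$. If $C\subseteq\Sigma_q^n$ has size $q^n-c_n(\lambda,0)$, then for all $t\ge0$,
$$
|I_t(C)|\ge q^{n+t}-c_{n+t}(\lambda,0).
$$
Equality holds for $C=\Sigma_q^n\setminus L_n(\lambda)$.
\end{corollary}
\begin{IEEEproof}
Let $A=\Sigma_q^{n+t}\setminus I_t(C)$. Its shadow $D_t(A)$ avoids $C$, so $|D_t(A)|\le c_n(\lambda,0)<c_n(\lambda,\theta)$ for every $0<\theta<1$. Theorem~\ref{t:step} gives $|A|<c_{n+t}(\lambda,\theta)$, and we let $\theta\to0$. For the stated $C$, the set $I_t(C)$ avoids $L_{n+t}(\lambda)$ by Lemma~\ref{l:family}, which gives equality.
\end{IEEEproof}

\section{Concluding remarks}

We have shown that every nonincreasing sequence $\lambda$ with $\lambda_1\ge1$ defines a set of strings that has minimum shadow at every length, for every number of deletions and over every alphabet containing it. For fixed $q\ge3$, this raises the number of sizes above $2^n$ at which the question of Danh and Daykin is answered from $\Theta(n)$ to $\Theta(n^q)$.

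At the remaining sizes, where $\theta>0$, a subfamily of $L_n(\lambda_1,\dots,\lambda_r,0)$ shows that our bound on $|D_t(A)|$ is within $(1-\theta)h_{n-t-r}(\lambda)$ of the minimum. Some gap does occur. For $n=3$ and $|A|=10$, the bound on $|D_1(A)|$ is $5$. However, if a shadow of size $5$ has $s_\sigma$ strings starting with $\sigma$, then $|A|\le\sum_\sigma\min(s_\sigma^2,5)\le9$. The exact minimum at all sizes with $\theta>0$ remains open.

\end{document}
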